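# The $\gamma^*\to\rho_L$ impact factor with twist four accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the collinear expansion of the high-energy $\gamma^*\to\rho$ transition from twist three to twist four. At this order the dominant amplitude, $\gamma^*_L\to\rho_L$, receives its first power correction. The calculation is at tree level and includes all $q\bar q$, $q\bar qg$, $q\bar qgg$ and $q\bar qq\bar q$ correlators. It holds for both photon polarizations, at any momentum transfer and to all orders in the eikonal field of the target. We express the result through gauge-invariant distribution amplitudes and prove that it has no end-point singularities. As an application we give the forward $\gamma^*_L\to\rho_L$ impact factor in closed form. For small $t$-channel gluon momentum $\mathbf k$ and the lowest conformal partial waves, its relative correction is $-4m_\rho^2/Q^2$ plus a quark–gluon term containing $\ln(Q^2/\mathbf k^2)$. This logarithm prevents a reduction to the collinear gluon distribution.

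## I. Introduction

Exclusive $\rho$ electroproduction factorizes at leading twist, where the photon and the meson are both longitudinal [1]. The data lie at moderate virtualities, so power corrections matter. Transverse mesons appear at twist three, where a purely collinear treatment has end-point singularities [2].

Anikin, Ivanov, Pire, Szymanowski and Wallon showed that at high energy the forward $\gamma^*_T\to\rho_T$ impact factor is finite and gauge invariant once two- and three-parton correlators are combined [3]. Their result was put in dipole form in [4]. Boussarie, Fucilla, Szymanowski and Wallon extended it to arbitrary momentum transfer and to the saturation regime [5], and this extension was recently compared with HERA data [6]. The longitudinal amplitude is known at next-to-leading order in $\alpha_s$, but at twist two [7]. Thus the ratio of transverse to longitudinal amplitudes, of order $m_\rho/Q$, is at present computed without the $m_\rho^2/Q^2$ correction to its denominator.

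Two parts of this correction have been studied. The effect of quark transverse motion was estimated with model wave functions in [8], where it was noted that higher Fock states are needed to make the estimate unambiguous. The unexpanded formulae of [5] keep the full transverse dependence of the two- and three-parton correlators, but not the four-parton correlators, which enter at the same order. The twist four distribution amplitudes (DAs) with two and three partons were classified by Ball and Braun [9,10]. We know of no complete twist four impact factor.

Our first aim is to obtain it in the general setting of [5] and to prove that it is finite. Transverse mesons have no twist four term, so this completes all tree-level helicity amplitudes through twist four. Our second aim is to evaluate the forward impact factor and study its collinear limit.

We use light-front dynamics [11], the shockwave description of the target [12], and the relation between higher twist DAs and moments of light-front wave functions [13]. The recursion below is a light-front analogue of that of Berends and Giele [14]. Its two- and three-parton solutions are the known photon wave functions [5,15].

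Section II sets up the factorization, the correlators, their equation of motion and their relation to covariant DAs. Section III contains the impact factor, the proof of finiteness, the application and the checks. Section IV concludes. Two appendices give the vertices and the four-parton algebra.

## II. Factorization up to twist four

### A. Factorization in terms of independent fields

We use $a\cdot b=a^+b^-+a^-b^+-\mathbf a\cdot\mathbf b$. The photon has $q^+=1$, $q^-=-Q^2/2$ and $\mathbf q=0$. The meson has mass $m$ and transverse momentum $\boldsymbol\Delta$. Quarks are massless and there are $N=3$ colours. The target is a shockwave at $x^+=0$ with Wilson line $V(\mathbf x)$. As in [3], twist refers to the meson only: we expand in the hadronic scale $\Lambda$ and keep the dependence on target momenta exact.

We work in the gauge $A^+=0$, with $iD=i\partial+A$, so that $A$ includes the coupling. For a transverse vector we write $v=v^1+iv^2$ and $\bar v=v^1-iv^2$. For a scalar, $\bar z=1-z$.

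The independent fields are $A$, $\bar A$ and the good quark components. We display the right-handed one, $\chi$, normalized by $\chi^\dagger\chi=\bar\psi_R\gamma^+\psi_R$. Left-handed terms follow by the reflection $x^2\to-x^2$.

Let $\mathcal J=\int dx^-d^2\mathbf x\,e^{-ix^-}\varepsilon\cdot J$. For a longitudinal photon, current conservation turns $\varepsilon\cdot J$ into $QJ^+$. Define $\Omega$, a functional of the independent fields at fixed $x^+$, by

$$
(Q^2+\mathcal H)\,\Omega=\mathcal J,\qquad \mathcal H=-2i\,\partial/\partial x^+ . \tag{1}
$$

Then $e^{iQ^2x^+/2}\mathcal J$ is a total derivative on each side of the shockwave. The terms at $x^+=\pm\infty$ drop out, since a spacelike photon cannot turn into on-shell partons. The amplitude is therefore

$$
\mathcal A=\int dx^+e^{iQ^2x^+/2}\langle\rho|\mathcal J|0\rangle=-2i\,\langle\rho|\,\Omega^V-\Omega\,|0\rangle . \tag{2}
$$

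The superscript $V$ denotes the substitution $\chi^\dagger\to\chi^\dagger V$, $\chi\to V^\dagger\chi$, $A\to V^\dagger AV$. It expresses the fields just before the shockwave through those just after it.

At tree level $\mathcal H$ acts by the classical field equations and the Leibniz rule. Contractions between fields are loop corrections. Thus $\Omega$ is a sum of monomials $O$ in fields with momentum fractions $z_i$ and transverse momenta $p_i$, with $\sum p_i=0$. Only $z_i>0$ contributes to (2). We call the coefficients $\omega_O(z,p)$ and write

$$
\omega_O=\int d\nu_O(z;\mathbf r)\,e^{-i\sum\mathbf p_i\cdot\mathbf r_i},\qquad \sum z_i\mathbf r_i=0 . \tag{3}
$$

For $\boldsymbol\Delta=0$ and $x_i^+=0$ the soft correlators are defined by

$$
\langle\rho|O(x_1,\dots,x_n)|0\rangle=\frac{f_\rho}{2}\int[dz]\,e^{i\sum z_ix_i^-}\big\langle\!\big\langle e^{-i\sum\boldsymbol\ell_i\cdot\mathbf x_i}\,O\big\rangle\!\big\rangle . \tag{4}
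$$

Here $[dz]=\prod dz_i\,\delta(1-\sum z_i)$ and $\sum\boldsymbol\ell_i=0$. The first and last fields carry the flavour of the $\rho^0$.

A transverse light-front boost leaves the independent fields unchanged and gives the correlator at $\boldsymbol\Delta\ne0$. With $\mathbf x_i=\mathbf b+\mathbf r_i$, Eq. (2) becomes $\mathcal A=-4\pi i\,\delta(P^+-1)\,(ef_\rho/\sqrt2)\,\mathcal T$, where

$$
\mathcal T=\frac12\sum_{R,L}\sum_O\int d^2\mathbf b\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\int[dz]\int d\nu_O\,\big\langle\!\big\langle e^{-i\sum\boldsymbol\ell_i\cdot\mathbf r_i}\,(O^V-O)\big\rangle\!\big\rangle . \tag{5}
$$

The collinear expansion is the Taylor expansion of (5) in the $\boldsymbol\ell_i$.

### B. Parametrization of vacuum-to-$\rho_L$ matrix elements

A term with $n$ fields and $d$ powers of $\ell$ has twist $n+d$. Chirality is conserved, so each quark pair has $J_z=0$. Each $A$, $\bar A$, $\ell$ or $\bar\ell$ carries $J_z=\pm1$. Hence $\rho_L$ receives only even twists and $\rho_T$ only odd twists.

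We number the fields from left to right. The complete list for $\rho_L$ up to twist four is then as follows.

With two partons,
$$
\varphi=\langle\!\langle\chi^\dagger\chi\rangle\!\rangle,\qquad \varphi^{TT}=\langle\!\langle\boldsymbol\ell^2\,\chi^\dagger\chi\rangle\!\rangle,\qquad \int_0^1dz\,\varphi=1 . \tag{6}
$$

With three partons,
$$
a_i=\langle\!\langle\bar\ell_i\,\chi^\dagger A\chi\rangle\!\rangle,\qquad \bar a_i=\langle\!\langle\ell_i\,\chi^\dagger\bar A\chi\rangle\!\rangle,\qquad \sum_ia_i=\sum_i\bar a_i=0 . \tag{7}
$$
We also write $u_i=a_i/z_i$.

With four partons, $\Xi_O=\langle\!\langle O\rangle\!\rangle$ for
$$
O_{A\bar A}=\chi^\dagger A\bar A\chi,\qquad O_{\bar AA}=\chi^\dagger\bar AA\chi,\qquad O_{R,L}=\chi^\dagger j^{R,L}\chi . \tag{8}
$$
Here $j^{R,L}=g^2t^a\sum_f(\chi_f^\dagger t^a\chi_f)_{R,L}$, and its antiquark and quark carry the labels 2 and 3.

Scattering changes the colour structure. We therefore also need the correlators $\Theta_O$ in which partons 2 and 3 form a singlet. They are obtained from (8) by $A\bar A\to{\rm tr}(A\bar A)$, by $\bar AA\to{\rm tr}(\bar AA)$, and by removing both $t^a$ from $j$.

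Charge conjugation combined with the reflection reverses the order of the partons. It gives $\varphi(z)=\varphi(\bar z)$, the same for $\varphi^{TT}$, and
$$
\bar a_i(z_1,z_2,z_3)=-a_{4-i}(z_3,z_2,z_1). \tag{9}
$$
Under this reversal the two-gluon DAs are even and the four-quark DAs are odd.

### C. Equations of motion

Let $\hat z=-i\partial/\partial x^-$ and $\hat{\mathbf p}=i\boldsymbol\nabla$. The bad quark components are
$$
\xi=\hat z^{-1}(\hat p-A)\chi,\qquad \xi^\dagger=\hat z^{-1}(\hat{\bar p}\chi^\dagger+\chi^\dagger\bar A).
$$
The Dirac equation and the Gauss law read

$$
\mathcal H\chi=(\hat{\bar p}-\bar A)\xi+2A^-\chi,\qquad 
\mathcal H\chi^\dagger=\hat p\,\xi^\dagger+\xi^\dagger A-2\chi^\dagger A^-, \tag{10}
$$
$$
A^-=\hat z^{-1}\hat{\mathbf p}\cdot\mathbf A-\hat z^{-2}\big([A^k,\hat zA^k]+j\big),\qquad j=j^R+j^L . \tag{11}
$$

Their expansion in partons is given in Appendix A. Throughout, $z_{ij}=z_i+z_j$.

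In a matrix element $\langle\rho|\cdots|0\rangle$ at $\boldsymbol\Delta=0$, $\mathcal H$ equals $m^2$. We apply this to $\chi^\dagger\chi$ at zero transverse separation and use (A1), (A2) and the reversal symmetry. This gives

$$
\frac{\varphi^{TT}(z)}{z\bar z}=m^2\varphi(z)-K(z)-K(\bar z), \tag{12}
$$

$$
\begin{aligned}
K(z)={}&\int[dz]\Big\{\delta(z-z_{12})(u_1-u_2)+\delta(z-z_1)\frac{z_3}{z_{23}}(u_2-u_3)\Big\}\\
&+\int[dz]\,\delta(z-z_1)\Big\{\frac{\Xi_{\bar AA}}{z_{34}}+\frac{(z_2-z_3)(\Xi_{A\bar A}+\Xi_{\bar AA})-2(\Xi_R+\Xi_L)}{z_{23}^2}\Big\}.
\end{aligned}\tag{13}
$$

So $\varphi^{TT}$ is not an independent function.

### D. Dictionary

In our gauge, light-like Wilson lines equal one and $F^{+k}=i\hat zA^k$. Thus $\varphi$ and the four-quark DAs are gauge-invariant light-ray matrix elements. So are the two-gluon DAs after multiplication by $-z_2z_3$. It remains to treat the $a_i$.

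We denote by $\Psi_4,\tilde\Psi_4,\Phi_4,\tilde\Phi_4$ the DAs defined in Eqs. (2.12) and (2.13) of [9], with $(\alpha_d,\alpha_g,\alpha_u)=(z_1,z_2,z_3)$ and $\epsilon_{0123}=1$. For an outgoing $\rho_L$, those definitions state that the operators

$$
-i\bar\psi\gamma^+F^{+-}\psi,\qquad \bar\psi\gamma^+\gamma_5\tilde F^{+-}\psi,\qquad -i\bar\psi\gamma^kF^{+k}\psi,\qquad \bar\psi\gamma^k\gamma_5\tilde F^{+k}\psi
$$

have the DAs $f_\rho m^2\Psi_4$, $f_\rho m^2\tilde\Psi_4$, $-2f_\rho m^2\Phi_4$ and $-2f_\rho m^2\tilde\Phi_4$.

Now $\tilde F^{+-}=F^{12}$, $\tilde F^{+1}=F^{+2}$, $\tilde F^{+2}=-F^{+1}$ and $\bar\psi_R(\gamma^1-i\gamma^2)\psi_R=\xi^\dagger\chi$. Therefore

$$
z_2\langle\!\langle\xi^\dagger A\chi\rangle\!\rangle=-2m^2(\Phi_4+\tilde\Phi_4),\qquad 
\langle\!\langle\chi^\dagger(F^{12}-iF^{+-})\chi\rangle\!\rangle=m^2(\Psi_4+\tilde\Psi_4).
$$

From (11) and the definition of $F^{12}$,
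$$
F^{12}-iF^{+-}=\hat{\bar p}A+\frac{z_aA_a\bar A_b-z_b\bar A_aA_b-j}{z_{ab}} .
$$

Inserting this and the expression for $\xi^\dagger$, we obtain

$$
\begin{aligned}
a_1&=-2m^2\frac{z_1}{z_2}(\Phi_4+\tilde\Phi_4)-\int_0^{z_1}\!dy\;\Xi_{\bar AA}(y,z_1-y,z_2,z_3),\\
a_2&=m^2(\Psi_4+\tilde\Psi_4)+\int_0^{z_2}\!\frac{dy}{z_2}\big[(z_2-y)\Xi_{\bar AA}-y\,\Xi_{A\bar A}+\Xi_R+\Xi_L\big](z_1,y,z_2-y,z_3),
\end{aligned}\tag{14}
$$

and $a_3=-a_1-a_2$. Equations (9), (12) and (14) express all correlators through gauge-invariant DAs.

## III. The impact factor up to twist four accuracy

### A. Hard coefficients

We use the notation
$$
v_i=p_i/z_i,\qquad w_{ij}=v_i-v_j,\qquad D_n=Q^2+\sum_{i=1}^n|p_i|^2/z_i .
$$
An argument such as $12$ denotes one parton carrying the summed momenta of partons 1 and 2.

Each current component has the form $\sigma\,\chi^\dagger\chi+\sigma_A\,\chi^\dagger A\chi+\sigma_{\bar A}\,\chi^\dagger\bar A\chi$:

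| component | $\sigma$ | $\sigma_A$ | $\sigma_{\bar A}$ |
|---|---|---|---|
| $J^+=\chi^\dagger\chi$ | $1$ | $0$ | $0$ |
| $J=\chi^\dagger\xi$ | $v_2$ | $-1/z_{23}$ | $0$ |
| $\bar J=\xi^\dagger\chi$ | $\bar v_1$ | $0$ | $1/z_{12}$ |

On fields with positive fractions, $\mathcal H$ never lowers the number of fields. So (1) is a triangular system. We insert the vertices (A1)–(A4) and compare the coefficients of each monomial. With two and three partons,

$$
\begin{aligned}
D_2\,\omega(1,2)&=\sigma,\\
D_3\,\omega_A&=\sigma_A-\bar w_{12}\,\omega(12,3)-\frac{z_3}{z_{23}}\bar w_{23}\,\omega(1,23),\\
D_3\,\omega_{\bar A}&=\sigma_{\bar A}-\frac{z_1}{z_{12}}w_{12}\,\omega(12,3)-w_{23}\,\omega(1,23).
\end{aligned}\tag{15}
$$

For four partons, define
$$
X_A=w_{12}\,\omega_A(12,3,4),\qquad Y_A=w_{34}\,\omega_A(1,2,34),\qquad Z_A=w_{23}\,\omega_A(1,23,4).
$$
Define $X_{\bar A},Y_{\bar A},Z_{\bar A}$ in the same way with $\bar w$ and $\omega_{\bar A}$. Let $d_\omega=\omega(1,234)-\omega(123,4)$. Then

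$$
\begin{aligned}
-D_4\,\omega_{A\bar A}&=X_{\bar A}+Y_A+\frac{z_2^2Z_A+z_3^2Z_{\bar A}+(z_2-z_3)d_\omega}{z_{23}^2},\\
-D_4\,\omega_{\bar AA}&=\frac{z_1X_A+\omega(123,4)}{z_{12}}+\frac{z_4Y_{\bar A}+\omega(1,234)}{z_{34}}+\frac{z_3^2Z_A+z_2^2Z_{\bar A}+(z_2-z_3)d_\omega}{z_{23}^2},\\
-D_4\,\omega_R&=\frac{z_3Z_A-z_2Z_{\bar A}-2d_\omega}{z_{23}^2},\\
-D_4\,\omega_L&=\frac{z_3Z_{\bar A}-z_2Z_A-2d_\omega}{z_{23}^2}.
\end{aligned}\tag{16}
$$

The terms $X$ and $Y$ describe emission from the quark and the antiquark, and $Z$ describes gluon splitting. The remaining terms are instantaneous exchanges.

### B. The amplitude for an arbitrary target

We now keep the twist four terms of (5). Rotational symmetry replaces $\ell^k\ell^l$ by $\delta^{kl}\boldsymbol\ell^2/2$. In $\boldsymbol\ell\cdot\mathbf r=(\bar\ell r+\ell\bar r)/2$, only one term survives with each gluon helicity. The result is

$$
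\boxed{\begin{aligned}
\mathcal T_4=\frac12\sum_{R,L}\int d^2\mathbf b\,e^{-i\boldsymbol\Delta\cdot\mathbf b}\Big\{&-\frac14\int dz\,\varphi^{TT}\!\int d\nu_2\,(\mathbf r_1-\mathbf r_2)^2\,(W_2-1)\\
&-\frac i2\int[dz]\sum_{i=1}^3\int\big(d\nu_A\,r_ia_i+d\nu_{\bar A}\,\bar r_i\bar a_i\big)(W_3-1)\\
&+\sum_O\int[dz]\int d\nu_O\,\big(\langle\!\langle O^V\rangle\!\rangle-\Xi_O\big)\Big\}.
\end{aligned}}\tag{17}
$$

The last sum runs over the four operators (8), and the measures are fixed by (3), (15) and (16). With $V_i=V(\mathbf x_i)$ and $M_{ij}=V_iV_j^\dagger$,
$$
W_2=\frac{{\rm tr}\,M_{12}}{N},\qquad W_3=\frac{{\rm tr}(M_{12}t^aM_{23}t^a)}{NC_F}.
$$

The four-parton factors $\langle\!\langle O^V\rangle\!\rangle$ are given in (B1) and (B2). They contain traces of up to six Wilson lines, whereas twist three involves only dipoles and their products [5].

### C. Absence of end-point singularities

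Suppose that $V=1$ outside a region of area $S_\perp$, and that
$$
|\varphi^{TT}|,\ |a_i|,\ |\Xi_O|,\ |\Theta_O|\ \le\ \Lambda^2\,(z_1\cdots z_n)^\eta . \tag{18}
$$
We show that **all integrals in (17) converge absolutely if $\eta>0$ for a longitudinal photon, or $\eta>1/2$ for a transverse photon**, and that
$$
|\mathcal T_4|\le C\,S_\perp\Lambda^2/Q^3 . \tag{19}
$$
The constant $C$ does not depend on $V$ or $\boldsymbol\Delta$.

Any finite conformal expansion satisfies (18) with $\eta=1$. Indeed, its terms are polynomials multiplied by $z_2^2z_3$ for $\Phi_4+\tilde\Phi_4$, by $z_1z_2z_3$ for $\Psi_4+\tilde\Psi_4$, and by $z_1z_2z_3z_4$ for $\Xi_O$ and $\Theta_O$ [9]. Equation (14) then gives $a_i=O(z_1z_2z_3)$. Hence $K$ is bounded and $\varphi^{TT}=O(z\bar z)$.

To prove (19), fix the fractions and let $z_*=\min z_i$. For a function of the form (3), define
$$
\|\omega\|=\int|d\nu|\,\big(1+Q\sqrt{z_*}\,\max_i|\mathbf r_i|\big)^2 .
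$$
A product of functions corresponds to a convolution of measures, so $\|\omega\omega'\|\le\|\omega\|\,\|\omega'\|$.

Each denominator in (15) and (16) belongs to a partition of the partons into clusters $I$, with $z_I\ge z_*$. Write
$$
\frac1D=\int_0^\infty d\tau\,e^{-\tau Q^2}\exp\Big(-\tau\sum_I\frac{|p_I|^2}{z_I}\Big).
$$
The last factor is the average of $e^{-i\sum\mathbf p_I\cdot\mathbf s_I}$ over independent Gaussian vectors $\mathbf s_I$, with variance $2\tau/z_I$ per component. For $i\in I$ one has $\mathbf r_i=\mathbf s_I-\sum_Jz_J\mathbf s_J$.

Multiplication by $\mathbf v_I$ inserts $i\mathbf s_I/2\tau$ in this average. The Gaussian moments and the $\tau$ integral then give
$$
\|1/D\|\le\frac{C}{Q^2},\qquad \|v_I/D\|\le\frac{C}{Q\sqrt{z_*}} . \tag{20}
$$

Each step of (15) and (16) supplies one denominator and at most one power of velocity, which belongs to the same partition. Ratios such as $z_1/z_{12}$ are at most one, and $1/z_{ij}\le1/z_*$. For the component $J^+$ we obtain

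$$
\|\omega\|\le\frac C{Q^2},\qquad 
\|\omega_{A,\bar A}\|\le\frac{C}{Q^3\sqrt{z_*}},\qquad 
\|\omega_{A\bar A,\bar AA}\|\le\frac{C}{Q^4z_*},\qquad 
\|\omega_{R,L}\|\le\frac{C}{Q^4z_*z_{23}} .
$$

For $J$ and $\bar J$ there is one more factor $Q/\sqrt{z_*}$. Each explicit power of $r$ in (17) costs $1/(Q\sqrt{z_*})$.

The Wilson-line factors are bounded, and they vanish unless some parton hits the target. So the $\mathbf b$ integral gives at most $CS_\perp$.

Include now the factor $Q$ of the longitudinal polarization. Every term of (17) is then bounded by
$$
\frac{CS_\perp\Lambda^2}{Q^3}\int[dz]\,(z_1\cdots z_n)^\eta\,z_*^{-\gamma},
$$
with $\gamma=1$ for a longitudinal and $\gamma=3/2$ for a transverse photon. The four-quark terms have an extra factor $1/z_{23}$.

We use $z_*^{-\gamma}\le\sum_iz_i^{-\gamma}$. In the term $z_2^{-\gamma}$ we bound $1/z_{23}$ by $1/z_3$, and in the others by $1/z_2$. All exponents are then at least $\eta-\gamma>-1$, so the integrals converge. This proves (19).

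### D. The forward $\gamma^*_L\to\rho_L$ impact factor

Let $T_i$ be the colour charge of parton $i$. We expand $O^V$ to second order in the target field and project the two gluons, of momenta $k_a+k_b=\Delta$, on a singlet. This gives

$$
\Phi^{\gamma^*_L\to\rho_L}=C_LQ^2\sum_O\int[dz]\sum_{i,j}\Big\langle\!\!\Big\langle\frac{T_i\cdot T_j}{2C_F}\,O\;\omega_O\big(\ell_n+z_n\Delta-\delta_{ni}k_a-\delta_{nj}k_b\big)\Big\rangle\!\!\Big\rangle . \tag{21}
$$

The coefficients are those of $J^+$, and an average over chiralities is implied. The constant is common to all twists. In the normalization of [3] it is
$$
C_L=\frac{2eg^2f_\rho}{\sqrt2\,Q}\,\frac{\delta^{ab}}{2N}.
$$

Since $\sum_iT_i=0$, the impact factor vanishes when $k_a=0$ or $k_b=0$, as gauge invariance requires. The Wilson lines have become phases, so the bounds of Sec. III C also show that its twist four part is finite.

Now set $\Delta=0$ and $\alpha=\mathbf k^2/Q^2$, and use units $Q=1$ inside the coefficients. The sum in (21) becomes
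$$
\sum_{i<j}\Big(-\frac{T_i\cdot T_j}{C_F}\Big)\big[\omega_O(\ell)-\omega_O^{(ij)}(\ell)\big]. \tag{22}
$$
Here $\omega^{(ij)}$ is evaluated at $p_i=\ell_i\pm k$ and $p_j=\ell_j\mp k$, and averaged over the sign. The two chiralities contribute equally. Define

$$
E(x)=\frac{x}{x+\alpha},\qquad E_i=E(z_i\bar z_i),\qquad E_{ij}=E\Big(\frac{z_iz_j}{z_{ij}}\Big),\qquad h=1-E^2,\qquad c_f=\frac{N}{2C_F}.
$$

The impact factor up to twist four is

$$
\boxed{\ \Phi^{\gamma^*_L\to\rho_L}(\mathbf k^2)=C_L\Big\{\int_0^1dz\,\varphi(z)\frac{\alpha}{\alpha+z\bar z}+\frac{I_2+I_3+I_4}{Q^2}\Big\}\ }\tag{23}
$$

The first term is the known twist two result [3,16]. We compute the three corrections in turn.

**Two partons.** With $E=E(z\bar z)$, one has $\frac14\nabla_p^2\omega=E^2(1-2E)/(z\bar z)$ at $p=k$. Using (12),

$$
I_2=-\int_0^1dz\,\big[m^2\varphi(z)-2K(z)\big]\,(1+E^2-2E^3). \tag{24}
$$

**Three partons.** We need $\partial\omega_A$, where $\partial=\sum_ia_i\,\partial/\partial\bar p_i$. The denominators satisfy
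$$
D_3=D_2(12,3)+\frac{z_1z_2}{z_{12}}|w_{12}|^2=D_2(1,23)+\frac{z_2z_3}{z_{23}}|w_{23}|^2 .
$$
These identities turn (15) into

$$
\omega_A=-\frac1{z_2}\Big[\frac{\bar z_3\,\omega(12,3)}{z_1w_{12}}+\frac{\omega(1,23)}{w_{23}}+\frac{v_3}{z_1w_{12}w_{23}D_3}\Big]. \tag{25}
$$

In this form $\partial$ acts only on the denominators:
$$
\partial D_3=\sum_ip_iu_i,\qquad \partial D_2(12,3)=\frac{p_3u_3}{\bar z_3},\qquad \partial D_2(1,23)=\frac{p_1u_1}{\bar z_1}.
$$
At $\ell=0$ this gives

$$
\begin{aligned}
\partial\omega_A^{(12)}&=-\frac{u_1E_1^2}{\bar z_1},\\
\partial\omega_A^{(23)}&=\frac{u_3E_3^2}{z_1}+\frac{z_2(u_2-u_3)E_{23}^2}{z_1\bar z_1},\\
\partial\omega_A^{(13)}&=\frac1{z_2}\Big[\frac{z_3u_1E_1^2}{\bar z_1}-u_3E_3^2-(u_1-u_3)E_{13}^2\Big].
\end{aligned}
$$

All three equal $-u_1/\bar z_1$ at $\alpha=0$, because $\sum z_iu_i=0$. Their colour weights are $c_f$, $c_f$ and $1-c_f$. By (9), the $\bar A$ term equals the $A$ term. Hence

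$$
\begin{aligned}
I_3=2\int[dz]\Big\{&c_f\Big[-\frac{u_1h_1}{\bar z_1}+\frac{u_3h_3}{z_1}+\frac{z_2(u_2-u_3)h_{23}}{z_1\bar z_1}\Big]\\
&+\frac{1-c_f}{z_2}\Big[\frac{z_3u_1h_1}{\bar z_1}-u_3h_3-(u_1-u_3)h_{13}\Big]\Big\}.
\end{aligned}\tag{26}
$$

**Four partons.** Here $\ell=0$. By the reversal symmetry, the pairs $(34)$ and $(24)$ contribute as much as $(12)$ and $(13)$. Thus

$$
I_4=\sum_O\int[dz]\,\big(2t^O_{12}+2t^O_{13}+t^O_{14}+t^O_{23}\big),\qquad t^O_{ij}=c^O_{ij}\big(\omega_O^{(0)}-\omega_O^{(ij)}\big). \tag{27}
$$

The values at zero momenta are $\omega^{(0)}_{\bar AA}=-1/(z_{12}z_{34})$ and zero for the other three operators. The colour weights $c^O_{ij}$ and the rational functions $\omega_O^{(ij)}$ are tabulated in Appendix B.

### E. Lowest partial waves and the collinear limit

Keep only the partial waves of conformal spin at most three. Then $\varphi=6z\bar z$, and the twist three coupling and the four-parton DAs are absent. Equation (41) of [10] reduces to

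$$
\Phi_4+\tilde\Phi_4=20\,\zeta_4\,z_2^2z_3,\qquad \Psi_4+\tilde\Psi_4=40\,\zeta_4\,z_1z_2z_3 .
$$

The coupling $\zeta_4$ is estimated there to be about $0.15$. The dictionary (14) gives
$$
a_1=-a_2=\kappa\,z_1z_2z_3,\qquad a_3=0,\qquad \kappa=-40\,m^2\zeta_4 .
$$

From (13) and (12),
$$
K(z)=\kappa z\bar z\Big(z-\frac{\bar z}{3}\Big),\qquad \varphi^{TT}=\Big(6m^2-\frac23\kappa\Big)z^2\bar z^2 . \tag{28}
$$

In (26) we integrate the $h_1$ terms over $z_2$. In the $h_{ij}$ terms we set $z_i=\lambda y$ and $z_j=\lambda\bar y$. This leaves

$$
\begin{aligned}
I_2&=-\Big(6m^2-\frac23\kappa\Big)\int_0^1dz\,z\bar z\,(1+E^2-2E^3),\\
I_3&=\kappa\,\frac{2-3c_f}{6}\int_0^1dz\,(1-2z\bar z)\,h(z\bar z)-\kappa\int_0^1\lambda^2d\lambda\int_0^1dy\,(1-c_f+2c_fy\bar y)\,h(\lambda y\bar y).
\end{aligned}\tag{29}
$$

For $\alpha\to0$, write $h(x)=2\alpha/(x+\alpha)-\alpha^2/(x+\alpha)^2$. Up to terms $o(\alpha)$,

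$$
\int dz\,h(z\bar z)=\alpha\Big(4\ln\frac1\alpha-2\Big),\qquad \int dz\,z\bar z\,h(z\bar z)=2\alpha,\qquad \int dz\,z\bar z\,(1+E^2-2E^3)=4\alpha .
$$

It follows that
$$
I_2=\alpha\Big(-24m^2+\frac83\kappa\Big),\qquad I_3=-\alpha\kappa\Big(\frac23\ln\frac1\alpha+c_f\Big).
$$
The twist two term is $6\alpha$. Therefore, for $\mathbf k^2\ll Q^2$,

$$
\boxed{\ \Phi^{\gamma^*_L\to\rho_L}\simeq6\,C_L\frac{\mathbf k^2}{Q^2}\Big\{1-\frac{4m^2}{Q^2}+\frac{40}{9}\,\zeta_4\frac{m^2}{Q^2}\Big[\ln\frac{Q^2}{\mathbf k^2}-4+\frac32c_f\Big]\Big\}\ }\tag{30}
$$

The mass term alone is about $-24\%$ at $Q^2=10\ {\rm GeV}^2$.

The logarithm comes from the region $\alpha\ll z_1\ll1$ of (26), and from its mirror image. There $u_1$ stays finite, and the $h_1$ and $h_{13}$ terms combine into $-2\alpha u_1/z_1$.

A reduction to the collinear gluon distribution requires $\Phi/\mathbf k^2$ to have a limit as $\mathbf k\to0$. For $\zeta_4\ne0$ it has none: expanding in $\mathbf k^2$ before integrating gives $\int dz_1/z_1$. The end-point problem known for transverse mesons [2] thus reaches the longitudinal amplitude at twist four. A nonzero gluon momentum regulates it.

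### F. Comparison with known results

**The twist three impact factor.** For the component $J$, real $k$ and $\ell=0$, Eq. (15) gives

$$
\begin{aligned}
\omega_A^{(12)}&=-\frac{E_1}{\bar z_1},&
\omega_A^{(23)}&=\frac{z_2E_{23}-\bar z_1\bar z_3E_3}{z_1\bar z_1z_3},&
\omega_A^{(13)}&=\frac{\bar z_3E_3+z_3^2E_1/\bar z_1-E_{13}}{z_2z_3},\\
\omega_{\bar A}^{(12)}&=\frac{E_{12}-E_1}{z_3},&
\omega_{\bar A}^{(23)}&=\frac{E_{23}-E_3}{z_3},&
\omega_{\bar A}^{(13)}&=\frac{z_1E_3+z_3E_1-\bar z_2E_{13}}{z_2z_3}.
\end{aligned}
$$

Insert these in (22) and include the factor $1/z_2$ that relates $A$ to $F^{+k}$. Up to normalization, the two lines give the non-flip and flip coefficients of $\Phi^{q\bar qg}$ in Sec. III C of [3], term by term. The variables $(z_1,z_g,z_2)$ of that paper are our $(z_1,z_2,z_3)$.

**The two-parton twist four DA.** The function $\mathbb A$ of [9,10] is defined with a straight gauge link between the quark fields. Expanding that link to first order, with the four-parton DAs set to zero, gives

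$$
\frac{m^2}{4}\mathbb A(z)=\varphi^{TT}(z)+\int[dz]\int_0^1dt\,\delta(z-z_1-tz_2)\big[a_1+\bar a_1+t(a_2+\bar a_2)\big].
$$

For the DAs of Sec. III E the integral equals $\kappa z^2\bar z^2/4$. With (28) we find
$$
\mathbb A=30z^2\bar z^2\Big(\frac45+\frac{20}9\zeta_4\Big).
$$
This agrees with Eq. (42) of [10] at this accuracy, and tests the three-parton parts of (13) and (14), including their signs.

**The four-parton coefficients.** We have no published result to compare with, but there is an internal check. The double pole at $z_{23}=0$ in (16) comes from the gauge choice and must cancel. Continue to $z_3\to-z_2$ at fixed $p_i$. Equation (15) gives
$$
\omega_A(1,23,4)\to-\frac{d_\omega}{p_2+p_3},\qquad w_{23}\to\frac{p_2+p_3}{z_2}.
$$
Thus $Z_A\to-d_\omega/z_2$, and likewise for $Z_{\bar A}$. All four numerators of $1/z_{23}^2$ then vanish.

## IV. Conclusion

We have obtained the twist four term of the high-energy $\gamma^*\to\rho_L$ amplitude, Eq. (17), for any momentum transfer and any eikonal target. It is expressed through gauge-invariant DAs and is free of end-point singularities. Together with the twist two and twist three results of [3,5], it gives all helicity amplitudes through twist four. The forward impact factor is Eq. (23). Its small-$\mathbf k$ form, Eq. (30), contains a large meson-mass correction and a logarithm that has no finite collinear limit.

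These are tree-level results for massless quarks. We have not addressed factorization at higher orders in $\alpha_s$, or estimated the remainder of the twist expansion. The four-parton coefficients are now explicit, but their numerical effect depends on DAs for which we know of no reliable estimate.

## Appendix A. Vertices

In a product of fields, let $a,b,c$ label the factors from left to right. In $j_{ab}$, $a$ is the antiquark and $b$ the quark. By (11), the part of $2A^-$ quadratic in the fields is
$$
\mathcal I_{ab}=\frac{(z_a-z_b)(A_a\bar A_b+\bar A_aA_b)-2j_{ab}}{z_{ab}^2}.
$$
Its linear part is $\bar vA+v\bar A$. Substituting in (10) gives

$$
\mathcal H\chi^\dagger=\frac{|p|^2}{z}\chi^\dagger+\bar w_{ab}\,\chi_a^\dagger A_b+\frac{z_a}{z_{ab}}w_{ab}\,\chi^\dagger_a\bar A_b+\frac{\chi_a^\dagger\bar A_bA_c}{z_{ab}}-\chi_a^\dagger\mathcal I_{bc}, \tag{A1}
$$

$$
\mathcal H\chi=\frac{|p|^2}{z}\chi+w_{ab}\,\bar A_a\chi_b+\frac{z_b}{z_{ab}}\bar w_{ab}\,A_a\chi_b+\frac{\bar A_aA_b\chi_c}{z_{bc}}+\mathcal I_{ab}\chi_c . \tag{A2}
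$$

The transverse Yang–Mills equation is
$$
\hat z\mathcal HA^k=[A^-,\hat zA^k]+\hat z[A^-,A^k]+\hat z\hat p^kA^-+\big(\hat p^l-[A^l,\,\cdot\,]\big)\big(\hat p^lA^k-\hat p^kA^l-[A^l,A^k]\big)+j^k .
$$

After inserting (11), and writing $w=w_{ab}$ and $z=z_{ab}$, the quadratic terms of $\mathcal HA^k$ are
$$
\frac{2z_b}{z}(\mathbf w\cdot\mathbf A_a)A_b^k+\frac{2z_a}{z}A_a^k(\mathbf w\cdot\mathbf A_b)-\frac{2z_az_b}{z^2}w^k\,\mathbf A_a\cdot\mathbf A_b+\frac1z\Big(j^k-\frac{p^k}{z}j\Big).
$$

For a right-handed pair, $j^1+ij^2=v_aj$ and $j^1-ij^2=\bar v_bj$. For a left-handed pair, $a$ and $b$ are exchanged. In complex components,

$$
\mathcal HA=\frac{|p|^2}{z}A+\bar w\,A_aA_b+\frac{w}{z^2}\big[z_a^2A_a\bar A_b+z_b^2\bar A_aA_b+z_bj^R-z_aj^L\big]+\dots, \tag{A3}
$$

$$
\mathcal H\bar A=\frac{|p|^2}{z}\bar A+w\,\bar A_a\bar A_b+\frac{\bar w}{z^2}\big[z_b^2A_a\bar A_b+z_a^2\bar A_aA_b-z_aj^R+z_bj^L\big]+\dots \tag{A4}
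$$

The omitted cubic terms first affect $\Omega$ at five partons.

## Appendix B. Four-parton contributions

### 1. Wilson-line factors

The $q\bar qgg$ system has three colour singlets. Decomposing the correlator on them gives
$$
\langle\!\langle O^V\rangle\!\rangle={\rm tr}\big[M_{12}t^aM_{23}t^bM_{34}\,(\beta_1t^bt^a+\beta_2t^at^b+\beta_3\delta^{ab})\big]. \tag{B1}
$$

Let $O'$ be the operator with the other gluon ordering. The $\beta_i$ are fixed by

$$
\begin{aligned}
\Xi_O&=NC_F\big(C_F\beta_1-\beta_2/2N+\beta_3\big),\\
\Xi_{O'}(z_1,z_3,z_2,z_4)&=NC_F\big(C_F\beta_2-\beta_1/2N+\beta_3\big),\\
\Theta_O&=\tfrac12NC_F\big(\beta_1+\beta_2+2N\beta_3\big).
\end{aligned}
$$

This system is invertible for $N>2$. The four-quark system has two singlets, and

$$
\langle\!\langle O^V\rangle\!\rangle=\frac{4\,\Xi_O}{N^2-1}\,{\rm tr}(V_1t^aV_4^\dagger t^c)\,{\rm tr}(V_3t^aV_2^\dagger t^c)+\frac{\Theta_O}{N^2}\,{\rm tr}(V_1t^aV_4^\dagger)\,{\rm tr}(V_3t^aV_2^\dagger). \tag{B2}
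$$

### 2. Colour weights

We need $C_Fc^O_{ij}=\langle\!\langle-T_i\cdot T_j\,O\rangle\!\rangle$.

For two gluons, let $\Gamma_0,\Gamma_1,\Gamma_2$ insert $t^a$ in the three gaps between the fields. Then
$$
T_1=\Gamma_0,\qquad T_2=\Gamma_1-\Gamma_0,\qquad T_3=\Gamma_2-\Gamma_1,\qquad T_4=-\Gamma_2 .
$$
The Fierz identity gives
$$
\Gamma_s^2\to C_F\Xi,\qquad \Gamma_0\Gamma_1,\ \Gamma_1\Gamma_2\to-\frac{\Xi}{2N},\qquad \Gamma_0\Gamma_2\to\frac\Theta2-\frac{\Xi}{2N}.
$$

For four quarks we use
$$
t^bt^a\otimes t^at^b=\frac{C_F}{2N}+\Big(\frac N2-\frac1N\Big)t^c\otimes t^c,\qquad t^bt^a\otimes t^bt^a=\frac{C_F}{2N}-\frac1N\,t^c\otimes t^c .
$$

The values of $C_Fc^O_{ij}$ are:

| $(ij)$ | $O=A\bar A,\ \bar AA$ | $O=R,\ L$ |
|---|---|---|
| $(12),(34)$ | $N\Xi/2$ | $(N/2-1/N)\,\Xi+C_F\Theta/2N$ |
| $(13),(24)$ | $-\Theta/2$ | $\Xi/N-C_F\Theta/2N$ |
| $(14)$ | $\Theta/2-\Xi/2N$ | $-\Xi/2N$ |
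| $(23)$ | $(N\Xi+\Theta)/2$ | $-\Xi/2N$ |

### 3. Forward coefficients

Take $Q=1$ and $k$ real. For $\mu=A,\bar A$, let $U^\mu_{ij}(z_1,z_2,z_3)$ be $k\,\omega_\mu$ at $p_i=k$ and $p_j=-k$, with the third momentum zero. From (25),

$$
U^A_{12}=-\bar E_1,\qquad U^A_{23}=\frac{z_2\bar E_{23}-\bar z_1\bar z_3\bar E_3}{z_1\bar z_1},\qquad U^A_{13}=\frac{\bar z_3\bar E_3+z_3\bar E_1-\bar E_{13}}{z_2},
$$

where $\bar E=1-E$. The functions $U^{\bar A}_{12},U^{\bar A}_{23},U^{\bar A}_{13}$ are $U^A_{23},U^A_{12},U^A_{13}$, respectively, with $z_1\leftrightarrow z_3$.

The coefficient $\omega_O^{(ij)}$ is given by (16) with $1/D_4=E_{ij}$ and the following entries:

| $(ij)$ | $X_\mu$ | $Y_\mu$ | $Z_\mu$ | $\omega(1,234)$ | $\omega(123,4)$ |
|---|---|---|---|---|---|
| $(12)$ | $0$ | $0$ | $-U^\mu_{12}/z_2$ | $E_1$ | $1$ |
| $(13)$ | $U^\mu_{12}/z_1$ | $-U^\mu_{13}/z_3$ | $U^\mu_{12}/z_3$ | $E_1$ | $1$ |
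| $(14)$ | $U^\mu_{13}/z_1$ | $U^\mu_{13}/z_4$ | $0$ | $E_1$ | $E_4$ |
| $(23)$ | $-U^\mu_{12}/z_2$ | $-U^\mu_{23}/z_3$ | $0$ | $1$ | $1$ |

The arguments of $U$ are $(z_{12},z_3,z_4)$ in the $X$ column, $(z_1,z_2,z_{34})$ in the $Y$ column and $(z_1,z_{23},z_4)$ in the $Z$ column.
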